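\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\calG}{\mathcal G}
\newcommand{\calF}{\mathcal F}
\newcommand{\calT}{\mathcal T}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\setlist{itemsep=0.2em, topsep=0.2em, parsep=0.1em}

\title{Resilience of the square of a Hamilton cycle in random graphs:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

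\begin{document}
\maketitle

\begin{abstract}
  Fischer, \v{S}kori\'c, Steger, and Truji\'c stated two conditions under which
  a subgraph of $\Gnp$, with $p \gg n^{-1/2}\log^3 n$, contains the square of a
  Hamilton cycle. The first is that every vertex keeps a $(4/9+\alpha)$-fraction
  of its triangles. The second, to which they reduce the first, is that the
  minimum degree is at least $(2/3+\alpha)np$ and every edge lies in $\alpha
  np^2$ triangles. We give a short proof that the second condition suffices,
  already for $p \geq n^{-1/2}\log^{2+o(1)} n$. We deduce that the first
  condition suffices for $p \gg n^{-1/3}$, and show that, contrary to the
  original statement, it does not suffice for $p \ll n^{-1/3}$: there the
  triangle resilience is $o(1)$ rather than $5/9$. The only results we quote are
  Chernoff's inequality and Haxell's matching theorem.
\end{abstract}

\section{Introduction}

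A large minimum degree forces a graph to contain many spanning structures. For a
Hamilton cycle, degree $n/2$ is enough by Dirac's theorem~\cite{Dirac}. P\'osa
conjectured that degree $2n/3$ yields the \emph{square} of a Hamilton cycle, in
which vertices at distance two along the cycle are adjacent as well. For large
$n$, Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS} confirmed this, together
with Seymour's extension to higher powers.

The theory of local resilience, put forward by Sudakov and Vu~\cite{SV}, asks
for versions of such theorems inside the binomial random graph $\Gnp$. Dirac's
theorem has such a version, due to Lee and Sudakov~\cite{LS}. For squares, Noever
and Steger~\cite{NoS} and \v{S}kori\'c, Steger, and Truji\'c~\cite{SST} showed
that, for $p$ slightly above $n^{-1/2}$, with high
probability\footnote{That is, with probability $1-o(1)$ as $n \to \infty$; we
write w.h.p.} every spanning subgraph of minimum degree $(2/3+o(1))np$ contains
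the square of an \emph{almost} spanning cycle. A degree condition cannot give
more when $p = o(1)$, as it is cheap to make the neighbourhood of a vertex
independent~\cite{BLS, HLS}. For the same reason, general embedding theorems
such as the recent one in~\cite{ABKN} ask that some vertices of the embedded
graph lie in no triangle. Fischer, \v{S}kori\'c, Steger, and
Truji\'c~\cite{FSST} therefore proposed to charge the adversary for triangles
instead of edges.

\begin{definition}
  The \emph{$K_3$-resilience} of a graph $\Gamma$ with respect to an increasing
  property is the least $r$ for which $\Gamma$ has a spanning subgraph that
  lacks the property, and in which every vertex keeps at least a
  $(1-r)$-fraction of its triangles.
\end{definition}

The main theorem of~\cite{FSST} (Theorem~1.4; we use the numbering of the arXiv
version) states that for the square of a Hamilton cycle the $K_3$-resilience of
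$\Gnp$ is w.h.p.\ $5/9 \pm o(1)$ whenever $p \gg n^{-1/2}\log^3 n$. Our aim is a
simple proof of this theorem. We do not prove it in the whole of that range,
because \emph{it is false for $p \ll n^{-1/3}$}. The correct statement is the
following.

\begin{theorem}\label{thm:main}
  The $K_3$-resilience of $\Gnp$ with respect to containing the square of a
  Hamilton cycle is w.h.p.
  \begin{enumerate}[(i)]
    \item $5/9 \pm o(1)$, if $p \gg n^{-1/3}$;
    \item $o(1)$, if $(\log n/n)^{1/2} \ll p \ll n^{-1/3}$.
  \end{enumerate}
\end{theorem}

We have not found part~(ii) in the literature. For $p \gg (\log n/n)^{1/4}$, the
lower bound in part~(i) also follows from a bandwidth theorem of Allen,
B\"ottcher, Ehrenm\"uller, Schnitzer, and Taraz~\cite{ABEST}, which rests on the
sparse regularity and blow-up lemmas.

The error behind the discrepancy lies in a short reduction to a second
theorem~\cite[Theorem~1.6]{FSST}, whose proof occupies nearly all of that paper.
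We prove this second theorem in full, and weaken its assumption $p \geq
Cn^{-1/2}\log^3 n$.

\begin{definition}
  For an $n$-vertex graph $\Gamma$, let $\calG(\Gamma,\alpha,p)$ consist of the
  spanning subgraphs $G \subseteq \Gamma$ with $\delta(G) \geq (2/3+\alpha)np$
  in which every edge lies in at least $\alpha np^2$ triangles.
\end{definition}

\begin{theorem}\label{thm:codegree}
  Let $\alpha > 0$ and $p \geq n^{-1/2}(\log n)^2(\log\log n)^4$. Then w.h.p.\
  $\Gamma \sim \Gnp$ is such that every $G \in \calG(\Gamma,\alpha,p)$ contains
  the square of a Hamilton cycle.
\end{theorem}

As in~\cite{FSST}, the proof is by absorption. The absorber is that of Nenadov
and \v{S}kori\'c~\cite{NS}. From~\cite{FSST} we also take the use of Haxell's
theorem, and the idea of growing a set of edges through random layers while
watching for vertices that are reached along a third of their edges. The
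simplification has three sources.
\begin{itemize}
  \item Vertices that a connection has to avoid are removed in a single cleaning
    step, which preserves the condition on triangles. We then only need to
    connect \emph{one} pair of edges, with nothing to avoid.
  \item Expansion is proved inside one neighbourhood at a time. Three short
    lemmas and a telescoping sum replace the nine-part expansion lemma
    of~\cite{FSST} and its analysis of blocks.
  \item The bulk of the graph is covered greedily, with a potential function
    keeping the minimum degree of the uncovered part high. This replaces both
    the theorem of~\cite{SST}, which~\cite{FSST} uses as a black box, and the
    bootstrapping applied to it. We need no regularity lemma and no theorem
    about dense graphs.
\end{itemize}

Section~\ref{sec:tools} collects the tools. In Section~\ref{sec:resilience} we
give the counterexample and derive Theorem~\ref{thm:main} from
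Theorem~\ref{thm:codegree}. Section~\ref{sec:graphs} defines the graphs used for
connecting. Theorem~\ref{thm:codegree} is proved in Section~\ref{sec:proof},
apart from two lemmas which are the subject of Sections~\ref{sec:absorbing}
and~\ref{sec:connecting}. Section~\ref{sec:remarks} lists some open questions.

\section{Tools and preliminaries}\label{sec:tools}

The graphs $G \subseteq \Gamma$ always have vertex set $V = [n]$, and $D :=
\Gamma - G$ is the graph of deleted edges. We write $N_G(v,X)$ for the set of
neighbours of $v$ in $X$ and $\deg_G(v,X)$ for its size. For sets $X, Y$, not
necessarily disjoint, $e_G(X,Y) := \sum_{x \in X}\deg_G(x,Y)$. Logarithms are
natural, $n$ is large, and $a \ll b$ means $a = o(b)$. The numbers $\alpha$ and
$\eps$ are small positive constants. Implicit constants may depend on them, but
all estimates are uniform in the sets and vertices involved. Immaterial rounding
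is ignored.

\begin{theorem}[Haxell~\cite{Haxell}]\label{thm:haxell}
  Let $\calF_1,\dotsc,\calF_t$ be families of $k$-element subsets of a set $W$.
  Suppose that for every non-empty $I \subseteq [t]$ and every $X \subseteq W$
  with $|X| \leq 2k|I|$, some member of $\bigcup_{i \in I}\calF_i$ is disjoint
  from $X$. Then one can choose pairwise disjoint sets, one from each $\calF_i$.
\end{theorem}

\begin{lemma}[Chernoff's inequality, see~{\cite[Section~2.1]{JLR}}]
  Let $\xi$ be binomial or hypergeometric with mean $\mu$. Then $\Pr[|\xi-\mu|
  \geq 2\sqrt{\mu\lambda}+2\lambda] \leq 2e^{-\lambda}$ for all $\lambda > 0$,
  and $\Pr[\xi \geq \lambda] \leq e^{-\lambda}$ for all $\lambda \geq 7\mu$.
\end{lemma}

The first two properties in the next lemma are standard. The third is a version
for pairs of the familiar way of repairing the minimum degree after a set of
vertices has been removed.

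\begin{lemma}\label{lem:typical}
  There is an absolute constant $C$ such that, if $np^2 \gg \log n$, then
  w.h.p.\ $\Gamma \sim \Gnp$ has the following properties.
  \begin{enumerate}[label=\textup{(P\arabic*)}, leftmargin=3em]
    \item\label{P:deg} All degrees are $(1+o(1))np$, and any two vertices have
      at most $2np^2$ common neighbours.
    \item\label{P:disc} All $A,B \subseteq V$ satisfy
      \[
        \big|e_\Gamma(A,B)-p|A||B|\big| \leq
        C\big(\sqrt{p|A||B|\lambda}+\lambda\big)
      \]
      with $\lambda = (|A|+|B|)\log n$. If $A \cup B$ lies in the neighbourhood
      of a vertex, then this also holds with $\lambda = np$.
    \item\label{P:clean} For every $X \subseteq V$ and every integer $d \geq
      \max\{6\log n,\, 21p^2|X|\}$ there is a set $Y$ of size at most
      $12|X|\log n/d$ such that any two vertices outside $X \cup Y$ have fewer
      than $d$ common neighbours in $X \cup Y$.
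  \end{enumerate}
\end{lemma}
\begin{proof}
  Property~\ref{P:deg} follows from Chernoff's inequality. For~\ref{P:disc},
  split the pairs $(a,b) \in A \times B$ according to whether $a<b$ or $a>b$.
  This writes $e_\Gamma(A,B)$ as a sum of two binomial variables with total mean
  $p|A||B|-p|A \cap B|$. For large $C$, the inequality thus fails with
  probability at most $4e^{-4\lambda}$. In the first case we sum this over at
  most $n^{|A|+|B|}$ pairs of sets of given sizes. In the second we first expose
  the neighbourhood, and sum over at most $4^{2np}$ pairs of its subsets.

  For~\ref{P:clean} we may assume $|X| \geq d$, as otherwise $Y = \varnothing$
  works. Start with $Y = \varnothing$, and as long as some pair of vertices
  violates the conclusion, add both of them to $Y$. It suffices to show that
  there are fewer than $k := \lceil 6|X|\log n/d \rceil \leq |X|$ steps.
  Otherwise there are disjoint pairs $e_1,\dotsc,e_k$ outside $X$ for which at
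  least $kd$ of the events
  \[
    \text{`$z$ is adjacent to both vertices of $e_j$'}, \qquad j \in [k],\quad
    z \in X \cup e_1 \cup \dotsb \cup e_{j-1},
  \]
  occur. For fixed $X, e_1,\dotsc,e_k$ these events involve disjoint sets of
  edges. The number of them that occur is therefore binomial with mean at most
  $3k|X|p^2 \leq kd/7$, and it reaches $kd$ with probability at most $e^{-kd}
  \leq n^{-6|X|}$. Given $|X|$, there are at most $n^{1+3|X|}$ choices of $d, X,
  e_1,\dotsc,e_k$, so the union bound applies.
\end{proof}

We call a graph with these properties \emph{typical}. For the rest of the
section $\Gamma$ is typical.

\begin{corollary}\label{cor:deg}
  Let $S \subseteq V$ and $d>0$ satisfy $p|S| = O(d)$, and let $B$ be the set of
  vertices $v$ with $\big|\deg_\Gamma(v,S)-p|S|\big| > d$.
  \begin{enumerate}[(i)]
    \item If $d \gg \log n$, then $|B| = O(|S|\log n/d)$. In particular, $|B| =
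      O(\log n/p)$.
    \item If $S \subseteq N_\Gamma(x)$, then $|B \cap N_\Gamma(x)| = O(np/d)$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  If all vertices of $B' \subseteq B$ deviate in the same direction, then
  \ref{P:disc} gives $d|B'| = O(\sqrt{d|B'|\lambda}+\lambda)$, that is, $d|B'| =
  O(\lambda)$. For~(i) take $\lambda = (|S|+|B'|)\log n$. For~(ii) take $B'
  \subseteq N_\Gamma(x)$ and $\lambda = np$.
\end{proof}

\begin{definition}
  Let $W \subseteq U \subseteq V$. The set $W$ is \emph{$\alpha$-good in $U$} if
  \begin{enumerate}[label=(G\arabic*), leftmargin=3em]
    \item\label{G:deg} $\deg_\Gamma(v,W) \leq |W|p/\alpha$ and $\deg_D(v,W) \leq
      (1/3-\alpha)|W|p$ for every $v \in V$, and
    \item\label{G:codeg} the ends of every edge of $G[U]$ have at least
      $\alpha|W|p^2$ common $G$-neighbours in $W$.
  \end{enumerate}
  When $U = V$ we just say that $W$ is \emph{$\alpha$-good}.
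\end{definition}

Chernoff's inequality with $\lambda = 4\log n$ and a union bound over all
vertices and edges give the following.

\begin{proposition}\label{prop:random}
  Let $W$ be $2\alpha$-good in $U$ and let $W'$ be a uniformly random
  $m$-element subset of $W$, where $mp^2 \gg \log n$. With probability
  $1-o(1/n)$, the set $W'$ is $\alpha$-good in $U$ and $\deg_G(v,W') =
  \deg_G(v,W)m/|W| + o(mp)$ for all $v \in V$. \qed
\end{proposition}

\subsection{Expansion inside a neighbourhood}

Throughout this subsection $mp^2 \gg \log n$. For a vertex $y$ and sets $S
\subseteq N_G(y)$ and $Z \subseteq V$, let
\[
  N_y(S,Z) := \{z \in Z : xyz \text{ is a triangle of $G$ for some } x \in S\}.
\]
Small sets expand in \emph{every} neighbourhood.

\begin{lemma}\label{lem:small}
  Let $Z$ be $\alpha$-good in $U$ and of size $m$. For all $y \in U$ and $S
  \subseteq N_G(y,U)$,
  \[
    |N_y(S,Z)| \geq \min\{K|S|,\ \alpha mp/4\}, \qquad \text{where } K =
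    \Omega(mp^2/\log n) \gg 1.
  \]
\end{lemma}
\begin{proof}
  Let $T = N_y(S,Z)$ and suppose $|T| < \alpha mp/4$. By~\ref{G:codeg}, each $x
  \in S$ has at least $\alpha mp^2$ neighbours in $T$, which exceeds $p|T|$ by
  more than $\alpha mp^2/2$. Hence $|S| = O(|T|\log n/(mp^2))$ by
  Corollary~\ref{cor:deg}.
\end{proof}

Large sets are joined by many edges in \emph{almost every} neighbourhood. The
next lemma is used both for connecting and for covering.

\begin{lemma}\label{lem:link}
  Let $X,Z \subseteq V$, where $|X| \leq m$ and $\deg_D(x,Z) \leq
  (1/3-\alpha)mp$ for all $x \in X$. Then all but $O(\log n/p^2)$ vertices $y$
  have the following property. If $S \subseteq N_G(y,X)$ and $T \subseteq
  N_G(y,Z)$ satisfy $|S| \geq \eps mp$ and $|T| \geq mp/3$, then $e_G(S,T) \geq
  \eps\alpha m^2p^3/4$.
\end{lemma}
\begin{proof}
  Call $(x,y) \in X \times V$ \emph{bad} if $y$ has more than
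  $(1/3-3\alpha/4)mp^2$ $\Gamma$-neighbours in $N_D(x,Z)$. By
  Corollary~\ref{cor:deg} there are $O(m\log n/p)$ bad pairs. So for all but
  $O(\log n/p^2)$ vertices $y$, at most $\eps mp/4$ pairs $(x,y)$ are bad.

  Consider such a $y$ and sets $S, T$ as in the statement; we may assume $|T| =
  \lceil mp/3 \rceil$. By Corollary~\ref{cor:deg}, all but $O(\log n/p) \leq
  \eps mp/4$ vertices $x$ have $\deg_\Gamma(x,T) \geq (1/3-\alpha/4)mp^2$. If
  moreover $(x,y)$ is not bad, then $\deg_D(x,T) \leq (1/3-3\alpha/4)mp^2$,
  because $T \subseteq N_\Gamma(y,Z)$. Thus at least $\eps mp/2$ vertices $x \in
  S$ have $\deg_G(x,T) \geq \alpha mp^2/2$.
\end{proof}

\begin{lemma}\label{lem:large}
  Let $X$ and $Z$ be $\alpha$-good in $U$ and of size $m$. For all but $o(m)$
  vertices $y \in U$ we have $\deg_G(y,Z) \geq (2/3+\alpha/2)mp$ and, for every
  $S \subseteq N_G(y,X)$,
  \[
    |N_y(S,Z)| \geq
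    \begin{cases}
      (1+\alpha)|S|, & \text{if } |S| < mp/3,\\
      \deg_G(y,Z)-\eps mp, & \text{if } |S| \geq mp/3.
    \end{cases}
  \]
\end{lemma}
\begin{proof}
  We may assume $\eps \leq \alpha/8$. The degree bound follows from
  Corollary~\ref{cor:deg} and~\ref{G:deg}. Discard also the $o(m)$ exceptional
  vertices of Lemma~\ref{lem:link}, applied to $(X,Z)$ and to $(Z,X)$. Let $T =
  N_G(y,Z) \setminus N_y(S,Z)$, so that $e_G(S,T) = 0$. If $|S| \geq mp/3$, this
  forces $|T| < \eps mp$. If $\eps mp \leq |S| < mp/3$, it forces $|T| < mp/3$,
  whence $|N_y(S,Z)| \geq (1/3+\alpha/2)mp \geq (1+\alpha)|S|$. If $|S| < \eps
  mp$, then $|N_y(S,Z)| \geq 2|S|$ by Lemma~\ref{lem:small}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:resilience}

Let $np^2 \gg \log n$, let $\Gamma \sim \Gnp$ be typical, and put $\tau :=
n^2p^3/2$. By~\ref{P:disc} with $\lambda = np$,
\begin{equation}\label{eq:count}
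  \text{every $S \subseteq N_\Gamma(v)$ spans $p|S|^2/2+o(\tau)$ edges of
  $\Gamma$.}
\end{equation}
In particular, every vertex lies in $(1+o(1))\tau$ triangles of $\Gamma$.

We begin with the upper bounds. The bound $5/9+o(1)$ comes from the construction
in~\cite{FSST}: fix a set $I$ of $\lfloor n/3 \rfloor+1$ vertices and delete all
edges inside it. No square of a Hamilton cycle remains, as it has no independent
set of this size. W.h.p.\ every vertex has $(2/3+o(1))np$ neighbours outside
$I$, and so keeps at least $(4/9-o(1))\tau$ triangles by~\eqref{eq:count}.

Below $n^{-1/3}$ the adversary can do much better, by leaving all triangles at
one vertex intact but making them lead nowhere. This gives part~(ii).

\begin{proposition}\label{prop:counter}
  If $p \ll n^{-1/3}$, then $\Gamma$ has a spanning subgraph $G$ without the
  square of a Hamilton cycle in which every vertex has lost only $o(\tau)$
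  triangles.
\end{proposition}
\begin{proof}
  Fix a vertex $v$ and let $N = N_\Gamma(v)$. Delete every edge $ux$ such that
  $u \in N$, $x \notin N \cup \{v\}$, and $u$ and $x$ have a common
  $\Gamma$-neighbour in $N$. In the resulting graph $G$, a triangle with two
  vertices in $N$ has its third vertex in $N \cup \{v\}$. If $v, v_1, \dotsc,
  v_{n-1}$ were the square of a Hamilton cycle in $G$, then $v_1,v_2 \in N$, and
  by induction $v_i \in N$ for all $i$. This is impossible as $|N| = o(n)$.

  We count the losses using~\ref{P:deg}. A vertex $u \in N$ has at most $2np^2$
  neighbours $w \in N$, and each edge $uw$ lies in at most $2np^2$ triangles. So
  $u$ loses at most $4n^2p^4$ edges, which is $o(np)$ because $np^3 \ll 1$. A
  vertex outside $N \cup \{v\}$ loses only edges to $N$, hence at most $2np^2 =
  o(np)$ edges. Consequently, at any vertex $y \neq v$ only $o(np) \cdot 2np^2 =
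  o(\tau)$ triangles contain a deleted edge incident to $y$. A triangle at $y$
  whose opposite edge is deleted contains a common neighbour of $y$ and $v$, and
  there are at most $(2np^2)^2 = o(\tau)$ such triangles. Finally, $v$ loses no
  triangle.
\end{proof}

The proof of~\cite[Theorem~3.2]{FSST} discards the edges lying in few triangles,
and bounds the loss at a vertex $v$ by looking only at discarded edges incident
to $v$. It overlooks the discarded edges inside the neighbourhood of $v$. We now
show that there are $O(n)$ of these, which is negligible compared with $\tau$
exactly when $p \gg n^{-1/3}$. This completes part~(i).

\begin{proposition}\label{prop:reduction}
  Let $0 < \alpha \leq 1/20$ and $p \gg n^{-1/3}$. If every vertex lies in at
  least $(4/9+10\alpha)\tau$ triangles of $G \subseteq \Gamma$, then $G$
  contains a member of $\calG(\Gamma,\alpha,p)$. Hence, by
  Theorem~\ref{thm:codegree}, w.h.p.\ every such $G$ contains the square of a
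  Hamilton cycle.
\end{proposition}
\begin{proof}
  Call a vertex \emph{poor} in a subgraph of $\Gamma$ if its degree there is
  less than $(2/3+\alpha)np$. By~\eqref{eq:count}, a poor vertex lies in at most
  $(4/9+2\alpha)\tau$ triangles, so $G$ has no poor vertex. Delete, one at a
  time, edges that lie in fewer than $\alpha np^2$ triangles of the current
  graph. Stop when there is no such edge or a vertex becomes poor, and let $H$
  be the final graph. If $H$ has no poor vertex, then $H \in
  \calG(\Gamma,\alpha,p)$. Suppose then that $v$ is poor in $H$.

  Since we stopped at once, all degrees are at least $2np/3$ in $H$ and at most
  $np/3$ in $\Gamma-H$. Every edge $xy$ of $G-H$ satisfies
  \[
    \alpha np^2 > |N_H(x) \cap N_H(y)| \geq \deg_\Gamma\big(y,N_H(x)\big) -
    \deg_\Gamma\big(x,N_{\Gamma-H}(y)\big).
  \]
  So the first term on the right is less than $(2/3-1/10)np^2$, or the second is
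  more than $(1/3+1/10)np^2$. Charge the edge to $x$ in the former case and to
  $y$ in the latter. By Corollary~\ref{cor:deg}(ii) with $d = np^2/10$, each
  vertex is charged $O(1/p)$ times. Hence only $O(n) = o(\tau)$ edges of $G-H$
  lie inside $N_\Gamma(v)$, and each of them destroyed at most one triangle at
  $v$. The deletions of edges incident to $v$ destroyed at most $2np \cdot
  \alpha np^2 = 4\alpha\tau$ triangles. So $v$ lies in at least
  $(4/9+5\alpha)\tau$ triangles of $H$, and cannot be poor.
\end{proof}

\section{Definitions of some graphs}\label{sec:graphs}

A \emph{square-path} is a sequence $v_1 \dotsm v_k$ of distinct vertices in
which $v_i$ and $v_j$ are adjacent whenever $0 < j-i \leq 2$. For $k \geq 2$ it
goes \emph{from} the ordered edge $(v_1,v_2)$ \emph{to} the ordered edge
$(v_{k-1},v_k)$. A square-path to $\bx$ and a square-path from $\bx$ which are
otherwise disjoint together form a square-path.

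Set $h := \lceil 7\log n \rceil$ and $\ell := 2h$. We use two ways of thickening
a path $b_0b_1 \dotsm b_{\ell+1}$.
\begin{itemize}
  \item A \emph{$1$-chain} has in addition the edge $b_{i-1}b_{i+1}$ for each $i
    \in [\ell]$. This is just a square-path.
  \item A \emph{$2$-chain} has in addition a new vertex $a_i$ adjacent to
    $b_{i-1}$, $b_i$, and $b_{i+1}$, for each $i \in [\ell]$. It plays the role
    of the backbone in~\cite{FSST, NS}.
\end{itemize}
In other words, in an $r$-chain $b_{i-1}$ is joined to $b_{i+1}$ by a path of
length $r$ inside the neighbourhood of $b_i$. Note that an $r$-chain read
backwards is again an $r$-chain. The chain \emph{connects} $(b_0,b_1)$ to
$(b_\ell,b_{\ell+1})$, and its remaining vertices are \emph{internal}. All
vertices of a chain are distinct, except that we allow $b_0 = b_{\ell+1}$.
Accordingly, a \emph{request} is a pair of ordered edges
$((b_0,b_1),(b_\ell,b_{\ell+1}))$ of $G$ whose vertices are distinct, with the
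same possible exception.

\section{Proof of Theorem~\ref{thm:codegree}}\label{sec:proof}

Put $\omega := (\log\log n)^2$ and $p_0 := \omega^2 n^{-1/2}\log^2 n$. We show
that, for every $\alpha>0$, if $p = p_0$ and $\Gamma$ is typical, then every
member of $\calG(\Gamma,\alpha,p)$ contains the square of a Hamilton cycle.

This implies the theorem for all $p \geq p_0$. Indeed, keep each edge of $\Gamma
\sim \Gnp$ with probability $p_0/p$ to obtain $\Gamma' \sim G_{n,p_0}$. By
Lemma~\ref{lem:typical} and Markov's inequality, w.h.p.\ $\Gamma$ is such that
$\Gamma'$ is typical with conditional probability at least $1/2$. Fix such a
$\Gamma$ and any $G \in \calG(\Gamma,\alpha,p)$. By Chernoff's inequality,
w.h.p.\ $G \cap \Gamma' \in \calG(\Gamma',\alpha/2,p_0)$, so some $\Gamma'$ has
both properties.

\emph{From now on $p = p_0$, so that $np^2 = \omega^4\log^4 n$, the graph
$\Gamma$ is typical, and $G \subseteq \Gamma$ has minimum degree at least
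$2np/3$.} The proof rests on three lemmas.

\begin{lemma}[Connecting Lemma]\label{lem:connecting}
  Let $W$ be $\alpha$-good, with $|W|p^2 \gg \log^2 n$ and $|W| \gg t\log n$.
  \begin{enumerate}[(a)]
    \item Any $t$ vertices outside $W$ lie in disjoint triangles of $G$, each of
      which has two vertices in $W$.
    \item Let $r \in \{1,2\}$. Any $t$ requests outside $W$, with no vertex in
      more than two of them, can be connected by $r$-chains in $G$ whose sets of
      internal vertices are disjoint subsets of $W$.
  \end{enumerate}
\end{lemma}

A set $A \supseteq R$ is an \emph{$(\bx,\by,R)$-absorber} if $\bx$ and $\by$ are
disjoint ordered edges in $A \setminus R$ and, for every $R' \subseteq R$, the
graph $G$ has a square-path from $\bx$ to $\by$ with vertex set $A \setminus
R'$.

\begin{lemma}[Absorbing Lemma]\label{lem:absorbing}
  Let $R,W_1,W_2,W_3$ be disjoint non-empty sets, where each $W_i$ is
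  $\alpha$-good and $|W_i| \gg (|R|+p^{-2})\log^2 n$. Then their union contains
  an $(\bx,\by,R)$-absorber for some $\bx$ and $\by$.
\end{lemma}

\begin{lemma}[Covering Lemma]\label{lem:covering}
  Let $s := n/(\omega^2\log^3 n)$. Every set $U$ with $\delta(G[U]) \geq
  (2/3+2\alpha)|U|p$ can be partitioned into at most $s$ single vertices and at
  most $s$ square-paths with at least three vertices each.
\end{lemma}

\subsection{Proof of the main result}

Rescaling $\alpha$, we may assume $G \in \calG(\Gamma,4\alpha,p)$. Then $V$ is
$2\alpha$-good by~\ref{P:deg}. Proposition~\ref{prop:random} provides disjoint
$\alpha$-good sets $R_1,R_2,W_1,W_2,W_3$ with
\[
  |R_1| = |R_2| = \frac{n}{\omega\log^2 n} \qquad \text{and} \qquad |W_1| =
  |W_2| = |W_3| = \frac{n}{\sqrt\omega}.
\]
Let $R = R_1 \cup R_2$, and let $A$ be an $(\bx,\by,R)$-absorber given by the
Absorbing Lemma. By~\ref{G:deg} every vertex has $o(np)$ neighbours in $A$, so
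the Covering Lemma splits $V \setminus A$ into $t \leq 2s$ pieces.

As $|R_i|p^2 = \omega^3\log^2 n$ and $|R_i| = \omega s\log n$, the Connecting
Lemma applies to $R_1$ and to $R_2$. Using $R_1$, extend the single vertices to
disjoint triangles. The pieces are now disjoint square-paths $P_1,\dotsc,P_t$ on
at least three vertices each; say that $P_i$ goes from $\bx_i$ to $\by_i$. Using
$R_2$, connect the requests
\[
  (\by,\bx_1),\ (\by_1,\bx_2),\ \dotsc,\ (\by_{t-1},\bx_t),\ (\by_t,\bx)
\]
by $1$-chains. We obtain a square-path from $\by$ to $\bx$ whose vertices,
besides those of $\bx$ and $\by$, form the set $(V \setminus A) \cup R'$ for
some $R' \subseteq R$. The square-path from $\bx$ to $\by$ on $A \setminus R'$
closes it into the square of a Hamilton cycle. \qed

\subsection{Proof of the Covering Lemma}

We remove square-paths one by one, and have to make sure that no neighbourhood
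is used up too quickly. The first step is to find, for any weights on the
vertices, a long square-path which is hardly heavier than average. Sorting by
weight is borrowed from the duality argument for perfect fractional matchings
(cf.~\cite{KM}), and the pruning is the usual way of finding a tight path in a
dense hypergraph (cf.~\cite{RRS}).

\begin{claim}\label{cl:light}
  Let $Z$ be a set of $m \geq s$ vertices with $\delta(G[Z]) \geq
  (2/3+\alpha)mp$, let $w \colon Z \to [0,\infty)$, and let $k = \lceil
  mp^2/\omega^2 \rceil$. Then $G[Z]$ contains a square-path $P$ on $3k$ vertices
  of total weight
  \[
    w(P) \leq (1+2/\omega) \cdot \frac{3k}{m} \cdot w(Z).
  \]
\end{claim}
\begin{proof}
  Note that $mp^2 \geq \omega^2\log n$. Let $a = \lceil m/\omega \rceil$ and $b
  = \lfloor (m-a)/3 \rfloor$. Order $Z$ by increasing weight and let $Z_1, Z_2,
  Z_3$ consist of the first $a$, $a+b$, and $a+2b$ vertices. Then $|Z_2| \geq
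  m/3$ and $|Z_3| \geq 2m/3$. If $w_i$ is the largest weight in $Z_i$, then the
  $b$ vertices following $Z_i$ have weight at least $w_i$, so $w(Z) \geq
  b(w_1+w_2+w_3)$. It thus suffices to find a square-path on $3k$ vertices which
  visits $Z_1,Z_2,Z_3$ cyclically, as its weight is at most $k \cdot w(Z)/b$.

  Let $\calT$ be the set of triples in $Z_1 \times Z_2 \times Z_3$ that form a
  triangle of $G$. By Corollary~\ref{cor:deg}, the set $X$ of all $x \in Z_2$
  with $\deg_\Gamma(x,Z) \leq (1+\alpha/2)mp$ has size at least $m/3-o(m)$. Its
  vertices satisfy $\deg_D(x,Z) \leq (1/3-\alpha/2)mp$. By the same corollary,
  all but $O(\log n/p)$ vertices $y \in Z_1$ have at most $(2/3+\alpha/2)mp$
  neighbours in $Z \setminus X$ and at most $(1/3+\alpha)mp$ in $Z \setminus
  Z_3$, and therefore
  \[
    \deg_G(y,X) \geq \alpha mp/2 \qquad \text{and} \qquad \deg_G(y,Z_3) \geq
    mp/3.
  \]
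  By Lemma~\ref{lem:link}, all but $O(\log n/p^2)$ of these $y$ are the first
  entry of $\Omega(m^2p^3)$ triples of $\calT$. Since $|Z_1| \geq m/\omega \geq
  \omega\log n/p^2$, we get $|\calT| = \Omega(m^3p^3/\omega)$.

  Now prune $\calT$: whenever some values of two coordinates are shared by at
  least one but fewer than $3k$ triples, remove these triples. This happens at
  most $3e_\Gamma(Z,Z) = O(m^2p)$ times, by~\ref{P:disc}, and so removes
  $O(m^3p^3/\omega^2)$ triples in total. Hence some triple $(v_1,v_2,v_3)$
  survives. In a surviving triple, any one coordinate can be chosen in at least
  $3k$ ways so as to give a surviving triple. For $j = 1,\dotsc,3k-3$ we can
  therefore replace $v_j$ in the current triple by a vertex $v_{j+3}$ that has
  not been used before. Then $v_1 \dotsm v_{3k}$ is as required.
\end{proof}

The weights come from a potential function, in the manner of pessimistic
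estimators and oblivious rounding~\cite{Raghavan, Young}.

\begin{proof}[Proof of Lemma~\ref{lem:covering}]
  Let $q = \log^2 n$, and for $Z \subseteq U$ define
  \[
    \Phi(Z) := \sum_{v \in U}\deg_G(v,Z)^{-q}.
  \]
  We maintain that the set $Z$ of uncovered vertices, initially $U$, satisfies
  \begin{equation}\label{eq:potential}
    \Phi(Z) \leq \Phi(U) \cdot (|U|/|Z|)^{(1+4/\omega)q}.
  \end{equation}
  Suppose that \eqref{eq:potential} holds and $m := |Z| \geq s$. Then for every
  $v \in U$,
  \[
    \deg_G(v,Z) \geq \Phi(Z)^{-1/q} \geq n^{-1/q}(m/|U|)^{4/\omega} \cdot
    (2/3+2\alpha)mp \geq (2/3+\alpha)mp,
  \]
  because $\log n \ll q$ and $\log(|U|/m) = O(\log\log n) \ll \omega$. Let $P$
  be given by Claim~\ref{cl:light} for the weights
  \[
    w(z) := \sum_{v \in N_G(z,U)}\deg_G(v,Z)^{-q-1}, \qquad \text{which satisfy
    } w(Z) = \Phi(Z).
  \]
  The fraction $x_v := \deg_G(v,P)/\deg_G(v,Z)$ is $O(p)$, so $qx_v \ll
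  1/\omega$ and $(1-x_v)^{-q} \leq 1+(1+1/\omega)qx_v$. Multiplying by
  $\deg_G(v,Z)^{-q}$ and summing over $v \in U$ gives
  \begin{align*}
    \Phi(Z \setminus P) &\leq \Phi(Z)+(1+1/\omega)q \cdot w(P) \\
    &\leq \Phi(Z)\Big(1+(1+4/\omega)q\frac{|P|}{m}\Big) \leq
    \Phi(Z)\Big(\frac{m}{m-|P|}\Big)^{(1+4/\omega)q}.
  \end{align*}
  Thus $Z \setminus P$ satisfies~\eqref{eq:potential}, and we can continue until
  fewer than $s$ vertices remain. Each step covers at least a
  $(p^2/\omega^2)$-fraction of $Z$, so the number of steps is
  $O(\omega^2p^{-2}\log\log n) = o(s)$.
\end{proof}

\section{Proof of the Absorbing Lemma}\label{sec:absorbing}

We first describe an absorber for one vertex $x$; it is the construction
of~\cite{NS} in the language of chains.

\begin{claim}\label{cl:absorber}
  Suppose $G$ contains a $2$-chain with $b_0 = b_{\ell+1} = x$ and the edge
  $b_1b_\ell$. Suppose further that for each $2 \leq i \leq h$ it contains a
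  square-path $Q_i$ from $(b_i,a_i)$ to $(a_{\ell+2-i},b_{\ell+2-i})$, and that
  the $Q_i$ are disjoint and meet the chain only in these ends. Then all these
  vertices form an $((a_1,b_1),(b_{h+1},a_{h+1}),\{x\})$-absorber.
\end{claim}
\begin{proof}
  The sequences
  \[
    J_i := a_i\,b_i\,b_{i+1}\,a_{i+1} \quad (1 \leq i < \ell) \qquad \text{and}
    \qquad J_\ell := a_\ell\,b_\ell\,x\,b_1\,a_1
  \]
  are square-paths. Picture the edges $a_ib_i$ as the corners of an $\ell$-gon.
  The $J_i$ are its sides, and the $Q_i$ are parallel chords which cover all
  corners except the two opposite ones numbered $1$ and $h+1$. In either
  direction, a side starts with an ordered edge of the form $(a,b)$ and ends
  with one of the form $(b,a)$, and a chord does the reverse. So sides and
  chords can be concatenated alternately. Consider the two zigzags
  \[
    J_1,\ Q_2,\ J_{\ell-1},\ Q_3,\ J_3,\ Q_4,\ \dotsc \qquad \text{and} \qquad
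    J_\ell,\ Q_2,\ J_2,\ Q_3,\ J_{\ell-2},\ Q_4,\ \dotsc
  \]
  For $i \in [h]$, the $i$-th side used is whichever of $J_i$ and
  $J_{\ell+1-i}$ has odd index in the first zigzag, and even index in the
  second. Both run through all chords, and both give a square-path from
  $(a_1,b_1)$ to $(b_{h+1},a_{h+1})$. The first misses only $x$, and the second
  misses nothing.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorbing}]
  We apply the Connecting Lemma three times. Using $W_1$, put the vertices $x
  \in R$ into disjoint triangles $xu_xv_x$. Using $W_2$, connect the requests
  $((x,u_x),(v_x,x))$ by $2$-chains, and order these chains arbitrarily. Using
  $W_3$, find the paths $Q_2,\dotsc,Q_h$ for every chain, together with a
  square-path from the edge $(b_{h+1},a_{h+1})$ of each chain but the last to
  the edge $(a_1,b_1)$ of the next. This last application involves at most
  $h|R|$ disjoint requests, and $h|R|\log n \ll |W_3|$. We have now strung
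  together one absorber from Claim~\ref{cl:absorber} for each $x \in R$, and
  each $x$ can be included or left out independently of the others.
\end{proof}

\section{Proof of the Connecting Lemma}\label{sec:connecting}

Thanks to~\ref{P:clean}, it is enough to deal with a single request.

\begin{lemma}\label{lem:single}
  Let $r \in \{1,2\}$ and let $W$ be $\alpha$-good in $U$, with $|W|p^2 \gg
  \log^2 n$. Then every request in $U \setminus W$ is connected by an $r$-chain
  with internal vertices in $W$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:connecting}]
  Let $\calF_i$ be the family of subsets of $W$ that complete the $i$-th vertex
  to a triangle in~(a), or the $i$-th request to an $r$-chain in~(b). All these
  sets have the same size, which is at most $2\ell$. By
  Theorem~\ref{thm:haxell}, it suffices to take a non-empty $I \subseteq [t]$
  and a set $X \subseteq W$ with $|X| \leq 4\ell|I| = o(|W|)$, and to find a
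  member of $\bigcup_{i \in I}\calF_i$ avoiding $X$.

  Apply~\ref{P:clean} to $X$ with $d = \lceil \alpha|W|p^2/2 \rceil$. This gives
  a set $Y$ with
  \[
    |Y| = O\Big(\frac{|I|\log^2 n}{|W|p^2}\Big) = o(|I|).
  \]
  Let $U = V \setminus (X \cup Y)$ and $W' = W \cap U$. Then $|W'| =
  (1-o(1))|W|$, and in passing from $W$ to $W'$ each edge of $G[U]$ loses fewer
  than $\alpha|W|p^2/2$ common neighbours. So $W'$ is $(\alpha/2)$-good in $U$.

  In~(b), the set $Y$ meets at most $2|Y| < |I|$ requests and $X$ meets none. So
  some request indexed by $I$ lies in $U \setminus W'$, and
  Lemma~\ref{lem:single} connects it through $W'$.

  In~(a), Corollary~\ref{cor:deg} shows that only $O(|I|\log^2 n/(np)) = o(|I|)$
  vertices have $2np/3$ or more neighbours in $X \cup Y$. So some vertex $x$
  indexed by $I$ lies in $U$ and has a $G$-neighbour in $U$. By~\ref{G:codeg} it
  has a $G$-neighbour $u \in W'$, and by~\ref{G:codeg} again $x$ and $u$ have a
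  common $G$-neighbour in $W'$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:single}}

Halving $\alpha$, we may assume that $W$ is $2\alpha$-good in $U$. Let $m =
\lfloor |W|/(2\ell) \rfloor$, so that $mp^2 \gg \log n$. By
Proposition~\ref{prop:random}, $W$ contains disjoint \emph{layers}
$V_2,\dotsc,V_{\ell-1}$ and $V_1',\dotsc,V_\ell'$ of size $m$, all
$\alpha$-good in $U$, such that the $G$-degrees of any vertex into any two
layers differ by $o(mp)$. Let $((b_0,b_1),(b_\ell,b_{\ell+1}))$ be the request.
We look for a chain with internal vertices $b_i \in V_i$ and, if $r = 2$, $a_i
\in V_i'$.

Set $V_1 = \{b_1\}$ and $F_1 = \{(b_0,b_1)\}$. For $i = 1,\dotsc,h$ and $y \in
V_i$, let
\[
  F^-(y) := \{x : (x,y) \in F_i\}, \qquad F^+(y) :=
  \begin{cases}
    N_y(F^-(y),V_{i+1}), & \text{if } r = 1,\\
    N_y\big(N_y(F^-(y),V_i'),V_{i+1}\big), & \text{if } r = 2,
  \end{cases}
\]
and let $F_{i+1} := \{(y,z) : y \in V_i,\ z \in F^+(y)\}$. Thus $F_{i+1}$
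consists of the edges $(b_i,b_{i+1})$ at which an initial segment of the desired
chain can end. Write $d^\pm(y) = |F^\pm(y)|$, so that summing $d^-$ and $d^+$
over $V_i$ gives $|F_i|$ and $|F_{i+1}|$, respectively. Put $\beta = \alpha/4$
and $c = \beta^2/4$.

\medskip
\textbf{Step 1: reaching a constant fraction of the edges.} By~\ref{G:deg} and
$r$ applications of Lemma~\ref{lem:small}, there is $K \gg 1$ such that every
$y$ satisfies
\begin{equation}\label{eq:small}
  d^-(y) \leq mp/\alpha \qquad \text{and} \qquad d^+(y) \geq \min\{Kd^-(y),\
  \beta mp\}.
\end{equation}
In particular $d^+(y) \geq \alpha\beta\, d^-(y)$. We claim that for $1 \leq i <
h$,
\begin{equation}\label{eq:double}
  |F_{i+2}| \geq \min\{2|F_i|,\ cm^2p\}.
\end{equation}
Suppose not, and let $f = |F_i|$. Then $|F_{i+2}| = O(f)$, and so also
$|F_{i+1}| = O(f)$. Call $y$ \emph{light} if $Kd^-(y) < \beta mp$, and
\emph{heavy} otherwise. Light vertices have $d^+(y) \geq Kd^-(y)$, so only
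$o(f)$ edges of $F_i$ and of $F_{i+1}$ end at a light vertex.

Let $A \subseteq V_i$ and $B \subseteq V_{i+1}$ be the sets of heavy vertices.
Almost all of $F_i$ ends in $A$, so $|A| = \Omega(f/(mp))$. On the other hand
$|B| \leq |F_{i+2}|/(\beta mp)$, which gives both $|B| = O(|A|)$ and $|B| \leq
\beta m/4$. By Corollary~\ref{cor:deg}, only $O(|B|\log n/(mp)) = o(|A|)$
vertices have more than $\beta mp/2$ neighbours in $B$. Every other vertex of
$A$ starts at least $\beta mp/2$ edges of $F_{i+1}$ that end at a light vertex.
This makes $\Omega(f)$ such edges, a contradiction.

Iterating~\eqref{eq:double}, we find $3 \leq i_0 \leq 6\log n$ with $|F_{i_0}|
\geq cm^2p$.

\medskip
\textbf{Step 2: filling two thirds of a layer.} From here on $o(m)$ exceptional
vertices per layer do no harm, as by~\ref{G:deg} they send $o(m^2p)$ edges to
any other layer. For $3 \leq i \leq h$ let
\[
  L_i := \{y \in V_i : d^-(y) \geq mp/3\}.
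\]
Apply Lemma~\ref{lem:large} $r$ times, letting $\eps$ tend to zero slowly. It
shows that all but $o(m)$ vertices $y \in V_i$ satisfy $\deg_G(y,V_{i+1}) \geq
(2/3+\alpha/2)mp$ and
\begin{equation}\label{eq:large}
  d^+(y) \geq
  \begin{cases}
    (1+\alpha)d^-(y), & \text{if } y \notin L_i,\\
    \deg_G(y,V_{i+1})-o(mp), & \text{if } y \in L_i.
  \end{cases}
\end{equation}
(For $r = 2$, note that the second bound in the lemma exceeds $2mp/3$. So once
one application falls into the second case, so does the next, and the outcome is
at least as large as either bound in~\eqref{eq:large}.)

Write $|F_i| = f_im^2p$, and let $\nu_im^2p$ be the number of edges of $F_i$
that end outside $L_i$. Since $d^-(y) \leq \deg_G(y,V_{i-1}) =
\deg_G(y,V_{i+1})+o(mp)$, summing~\eqref{eq:large} over $y$ yields
\[
  f_{i+1} \geq f_i+\alpha\nu_i-o(1).
\]
Let $\eta = \alpha^2c/8$. As $f_i \leq 1/\alpha$ for all $i$, we cannot have
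$\nu_j+\nu_{j+1} > \eta$ for each $j = i_0, i_0+2, \dotsc, i_0+2\lceil
2/(\alpha^2\eta) \rceil$. Fix one of these $j$ with $\nu_j+\nu_{j+1} \leq \eta$.
Then $j < h$ and $f_j \geq c-o(1)$, so $|L_j| \geq \alpha(f_j-\nu_j)m \geq
\alpha cm/2$ by~\eqref{eq:small}. Counting the edges of $F_{j+1}$ that start in
$L_j$ by means of~\eqref{eq:large}, we get
\[
  e_G(L_j,L_{j+1}) \geq (2/3+\alpha/2)|L_j|mp-(\eta+o(1))m^2p \geq
  (2/3+\alpha/4-o(1))|L_j|mp.
\]
By~\ref{P:disc} the left-hand side is at most $p|L_j||L_{j+1}|+o(m^2p)$. Hence
$|L_{j+1}| \geq 2m/3$.

\medskip
\textbf{Step 3: meeting in the middle.} Suppose $|L_i| \geq 2m/3$ for some $3
\leq i \leq h$. Then
\begin{enumerate}[(i)]
  \item all but $o(m)$ vertices $z \in V_{i+1}$ have $\deg_G(z,L_i) \geq
    (1/3+\alpha/2)mp$, by Corollary~\ref{cor:deg} and~\ref{G:deg};
  \item $F_{i+1}$ contains all but $o(m^2p)$ edges of $G$ from $L_i$ to
    $V_{i+1}$, by~\eqref{eq:large}.
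\end{enumerate}
If $i<h$, these two facts give $|L_{i+1}| = (1-o(1))m \geq 2m/3$. By induction
$|L_h| \geq 2m/3$, so (i) and~(ii) hold for $i = h$.

Now run the same argument from the edge $(b_{\ell+1},b_\ell)$, through the
layers in reverse order. It gives a set $L^\star \subseteq V_{h+1}$ of size at
least $2m/3$ such that all but $o(m^2p)$ edges of $G$ from $L^\star$ to $V_h$
are reached from that end. By~(i) we have $e_G(L_h,L^\star) \geq m^2p/5$, so
by~(ii) some edge $b_hb_{h+1}$ with $b_h \in L_h$ and $b_{h+1} \in L^\star$ is
reached from both ends. Apart from this edge the two segments use different
layers, and together they form the required $r$-chain. \qed

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} leaves open the case $p = cn^{-1/3}$ with $c$ constant.
There the estimates of Section~\ref{sec:resilience} bound the $K_3$-resilience
by $O(c^3)$ from above and by $5/9-O(c^{-3})$ from below. It would be
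interesting to determine it as a function of $c$.

In~\cite{FSST} the value $5/9$ was also deduced for the $K_3$-resilience with
respect to a triangle factor, when $3 \mid n$. That deduction remains valid for
$p \gg n^{-1/3}$. The obstruction in Proposition~\ref{prop:counter} concerns
overlapping triangles, so it says nothing against the statement on triangle
factors for smaller $p$.

Finally, the threshold for the square of a Hamilton cycle in $\Gnp$ is
$n^{-1/2}$, by a theorem of Kahn, Narayanan, and Park~\cite{KNP}. We do not know
whether the logarithmic factors in Theorem~\ref{thm:codegree} can be removed.

{\small
\begin{thebibliography}{99}

\bibitem{ABEST}
P.~Allen, J.~B\"ottcher, J.~Ehrenm\"uller, J.~Schnitzer, and A.~Taraz.
A spanning bandwidth theorem in random graphs.
\emph{Combin. Probab. Comput.}, 31, 2022. arXiv:1911.03958.

\bibitem{ABKN}
P.~Allen, J.~B\"ottcher, Y.~Kohayakawa, and M.~Neve.
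Local resilience for containment of bounded degree spanning subgraphs.
arXiv:2609.14834, 2026.

\bibitem{BLS}
J.~Balogh, C.~Lee, and W.~Samotij.
Corr\'adi and Hajnal's theorem for sparse random graphs.
\emph{Combin. Probab. Comput.}, 21:23--55, 2012.

\bibitem{Dirac}
G.~A. Dirac.
Some theorems on abstract graphs.
\emph{Proc. London Math. Soc.}, 2:69--81, 1952.

\bibitem{FSST}
M.~Fischer, N.~\v{S}kori\'c, A.~Steger, and M.~Truji\'c.
Triangle resilience of the square of a Hamilton cycle in random graphs.
\emph{J. Combin. Theory Ser. B}, 152:171--220, 2022. arXiv:1809.07534.

\bibitem{Haxell}
P.~E. Haxell.
A condition for matchability in hypergraphs.
\emph{Graphs Combin.}, 11:245--248, 1995.

\bibitem{HLS}
H.~Huang, C.~Lee, and B.~Sudakov.
Bandwidth theorem for random graphs.
\emph{J. Combin. Theory Ser. B}, 102:14--37, 2012.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\emph{Random Graphs}. Wiley, 2000.

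\bibitem{KNP}
J.~Kahn, B.~Narayanan, and J.~Park.
The threshold for the square of a Hamilton cycle.
\emph{Proc. Amer. Math. Soc.}, 149:3201--3208, 2021.

\bibitem{KM}
P.~Keevash and R.~Mycroft.
A geometric theory for hypergraph matching.
\emph{Mem. Amer. Math. Soc.}, 233, 2015.

\bibitem{KSS}
J.~Koml\'os, G.~N. S\'ark\"ozy, and E.~Szemer\'edi.
Proof of the Seymour conjecture for large graphs.
\emph{Ann. Comb.}, 2:43--60, 1998.

\bibitem{LS}
C.~Lee and B.~Sudakov.
Dirac's theorem for random graphs.
\emph{Random Structures Algorithms}, 41:293--305, 2012.

\bibitem{NS}
R.~Nenadov and N.~\v{S}kori\'c.
Powers of Hamilton cycles in random graphs and tight Hamilton cycles in random
hypergraphs.
\emph{Random Structures Algorithms}, 54:187--208, 2019.

\bibitem{NoS}
A.~Noever and A.~Steger.
Local resilience for squares of almost spanning cycles in sparse random graphs.
\emph{Electron. J. Combin.}, 24, 2017. arXiv:1606.02958.

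\bibitem{Raghavan}
P.~Raghavan.
Probabilistic construction of deterministic algorithms: approximating packing
integer programs.
\emph{J. Comput. System Sci.}, 37:130--143, 1988.

\bibitem{RRS}
V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi.
An approximate Dirac-type theorem for $k$-uniform hypergraphs.
\emph{Combinatorica}, 28:229--260, 2008.

\bibitem{SST}
N.~\v{S}kori\'c, A.~Steger, and M.~Truji\'c.
Local resilience of an almost spanning $k$-cycle in random graphs.
\emph{Random Structures Algorithms}, 53:728--751, 2018.

\bibitem{SV}
B.~Sudakov and V.~H. Vu.
Local resilience of graphs.
\emph{Random Structures Algorithms}, 33:409--433, 2008.

\bibitem{Young}
N.~E. Young.
Randomized rounding without solving the linear program.
In \emph{Proc. 6th ACM--SIAM Symposium on Discrete Algorithms}, pages 170--178,
1995.

\end{thebibliography}
}

\end{document}
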